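\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Cost}{{\normalfont\texttt{Cost}}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Unweighted Layered Graph Traversal:\\A Short Discrete Analysis of Entropy Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Coester and Cosson proved that an agent can traverse unweighted layered graphs of width $w$ with competitive ratio $\Ocal(\log^2 w)$ by always following the distribution that maximizes the total entropy of the revealed layers. Their analysis splits each round into two kinds of continuous-time phases, governed by mirror descent. We give a short proof of the same theorem, for the same algorithm, that compares consecutive distributions directly. It takes no derivatives or limits, treats dead ends and new branches together, and bounds the competitive ratio by $2\log^2 w+6\log w+1$.
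\end{abstract}

\section{Introduction}

How far must an agent walk to cross a graph that it discovers only as it advances? Layered graph traversal, due to Papadimitriou and Yannakakis \cite{PY91}, is one of the oldest formalizations of this question. For graphs with unit edge lengths, the best known answer is given by a very natural algorithm of Bai, Coester and Cosson \cite{BCC25}. The purpose of this paper is to give that algorithm an equally elementary analysis.

\paragraph{Problem setting.} An agent starts at the source of an unweighted graph, which is fixed in advance but unknown to it. Layer $i$ consists of the nodes at distance $i$ from the source, and the \emph{width} $w$ is the size of the largest layer. On its first arrival in layer $i$, the agent learns all of layer $i+1$ and the edges leading to it. It pays one unit per edge traversed. A randomized algorithm is $c$-competitive if, for every $n$, it reaches layer $n$ at expected cost at most $cn$. This covers the search for a target: once the target is revealed, the other nodes of its layer can be ignored.

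\paragraph{Our results.} We reprove the main theorem of \cite{BCC25}, that entropy maximization is $\Ocal(\log^2 w)$-competitive. The proof is self-contained. Its only analytic tools are the inequality $\log t\le t-1$ and its consequence that relative entropy is nonnegative. The ratio we obtain is $2\log^2w+6\log w+1$, where the original argument gives $6\log^2 w+12\log w+10$.

\subsection{Discussion of techniques}

\paragraph{The original analysis.} In \cite{BCC25}, a round is simulated by continuous motions whose differential equations are derived from the Hessian of the entropy. Dead ends are removed one at a time, by sending a penalty to infinity. Bounding this motion takes a Bregman divergence, an estimate of the rate at which mass decays, and a cut of the trajectory at mass $1/w^2$. The new layer is then grown by a second motion, which is bounded by a separate induction resting on an inequality in three real parameters.

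\paragraph{One quantity for the whole round.} Let $F_u$ be the largest total entropy attainable in the subtree of a node $u$. If $u$ has $w_u$ descendants in the new layer, then $F_u$ can grow by at most $\log w_u$ during the round. We call the amount by which it misses this bound the \emph{shortfall} of $u$. It has three useful properties.
\begin{enumerate}
\item Up to an additive $\Ocal(\log w)$, the cost of the round is controlled by the differences between the shortfalls of adjacent nodes.
\item Along a random path drawn from the new distribution, the shortfall is a nonnegative supermartingale. It therefore decomposes into nonnegative local terms, and the term of a node of mass $z$ contributes to those differences with a factor of at most $\log(e/z)$.
\item Over time the shortfall of a node telescopes, to at most $\log w$ per round.
\end{enumerate}
The second and third properties account for one logarithm each. Nodes of very small mass are handled by applying the third property again, at every branching node.

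\paragraph{Ideas taken from earlier work.} Our two basic lemmas are versions of lemmas in \cite{BCC25}, with new elementary proofs. The first is their explicit formula for the algorithm, in logarithmic coordinates. The second is a discrete form of their bound on movement through conditional probabilities, an approach that goes back to Coester and Lee \cite{CL22}. We also take from \cite{BCC25} the telescoping of $1-z\le\log(1/z)$ along a path, and the insight that masses below $1/\mathrm{poly}(w)$ need their own budget. Paying for movement with the optimal value of the regularizer appears in \cite{CM24,BCC25}. What we add is the shortfall, whose decomposition (an instance of Doob's) replaces both continuous phases.

\subsection{Related work}

For weighted graphs, a long line of work \cite{PY91,FFK98,Ram95,Bur96} has led to tight competitive ratios: $\Theta(w^2)$ with randomization \cite{BCR22,BCR23} and $\Theta(2^w)$ without \cite{FFK98,CT26}. For unweighted graphs, Cosson and Massouli\'e \cite{CM24} obtained the ratio $\Ocal(\sqrt w)$, which \cite{BCC25} lowered to $\Ocal(\log^2w)$. We know of no other proof of the latter bound. The lower bound recorded in \cite{BCC25} is $\Omega(\log w)$, and we do not narrow this gap.

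The closest subsequent work is the collective tree exploration algorithm of Cosson and Massouli\'e \cite{CM26}, which uses a power regularizer instead of entropy. Its analysis runs in continuous time, treats elongations, deletions and forks in turn, and interprets the motion as an electrical current. Their bound on the voltages above a single growing leaf plays a role similar to that of our identity \eqref{eq:doob}.

\subsection{Notations and preliminaries}

Logarithms are natural, $0\log0=0$, and $(z)_+=\max\{z,0\}$. We use \emph{Gibbs' inequality}: if $\alpha$ is a probability vector and $\beta$ is a positive vector of sum at most $1$, then $\sum_k\alpha_k\log(\alpha_k/\beta_k)\ge0$, with equality only if $\alpha=\beta$. In particular, a distribution on at most $w$ points has entropy at most $\log w$.

\textit{Reduction to trees.} When a node $u$ is revealed, the agent selects one of its neighbors in the previous layer as its parent $p(u)$, and it only ever walks on the selected edges. This preserves the layers, so we may assume that the graph is a tree rooted at the source $r$. We write $\Lcal(i)$ for layer $i$, $i_u$ for the depth of $u$, $c(u)$ for its set of children, and $u\to r$ for the path from $u$ to the root, with $r$ excluded. Every node counts as its own descendant.

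\textit{Active nodes.} A node is \emph{active} at round $i$ if it has a descendant in $\Lcal(i)$. The active nodes form a tree $V(i)$, in which $u$ has height $h_u(i)=i-i_u$. A node that is active at round $m$ is also active at all rounds from $i_u$ to $m$. A node is a \emph{fork} at round $i$ if it has at least two children in $V(i)$. As $V(i)$ has at most $w$ leaves, there are fewer than $w$ forks at each round.

\textit{Configurations and cost.} A \emph{configuration} at round $i$ is a probability distribution $\bx$ on $\Lcal(i)$, and $K(i)$ is the set of these. For any node $u$, let $x_u$ be the total mass on the descendants of $u$. Then $\bx$ vanishes outside $V(i)$ and induces a probability distribution on every layer $j\le i$. The optimal transport cost between two configurations is given by the classical formula
\[
\OT(\bx,\by)=\sum_u|x_u-y_u|,
\]
since matching mass from the bottom up leaves only the surplus $|x_u-y_u|$ to cross the edge above $u$. A \emph{fractional algorithm} chooses $\bx(i)\in K(i)$ online. The associated randomized agent draws each new position from an optimal coupling of $\bx(i)$ and $\bx(i+1)$, conditioned on its current position. Its expected cost to reach layer $n$ is
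\[
\Cost(n)=\sum_{i=0}^{n-1}\OT(\bx(i),\bx(i+1)).
\]

\section{Algorithm and analysis}

The algorithm of \cite{BCC25} maximizes the sum of the entropies of all revealed layers:
\begin{equation}\label{eq:alg}
\bx(i)=\argmin_{\bx\in K(i)}\Phi_i(\bx),\qquad\text{where}\quad\Phi_i(\bx)=\sum_{u\in V(i)}x_u\log x_u.
\end{equation}

\begin{theorem}\label{thm:main}
On every unweighted layered graph of width $w$, algorithm \eqref{eq:alg} satisfies, at every round $n$,
\[
\Cost(n)\le(2\log^2w+6\log w+1)\cdot n.
\]
In particular, it is $\Ocal(\log^2w)$-competitive.
\end{theorem}

\begin{proof}
In Section~\ref{sec:round} we define numbers $\delta_p(i)\ge0$, which vanish for $p\notin V(i+1)$, and show that
\begin{equation}\label{eq:round}
\OT(\bx(i),\bx(i+1))\le1+2\log w+2\sum_{p\in V(i+1)}\delta_p(i)\,x_p(i+1)\log\frac{e}{x_p(i+1)}.
\end{equation}
In Section~\ref{sec:sum} we bound their totals, with and without weights:
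\begin{align}
\sum_{i<n}\sum_p\delta_p(i)\,x_p(i+1)&\le n\log w,\label{eq:weighted}\\
\sum_{i<n}\sum_p\delta_p(i)&\le2wn\log w.\label{eq:unweighted}
\end{align}
For $z>0$, the inequality $\log t\le t-1$ at $t=1/(wz)$ gives $z\log(e/z)\le z\log w+1/w$. Inserting this in \eqref{eq:round} and summing over $i<n$ yields
\[
\Cost(n)\le(1+2\log w)\,n+2\log w\cdot n\log w+\frac2w\cdot2wn\log w.\qedhere
\]
\end{proof}

\subsection{Explicit algorithm and basic lemmas}

We need a formula for the algorithm and a generic bound on transport cost. The two short proofs are in Appendix~\ref{ap:basic}.

\begin{lemma}[Explicit algorithm]\label{lem:explicit}
Fix a round $i$, and define $F_u=F_u(i)$ for $u\in V(i)$ by
\[
F_u=0\quad\text{if }u\in\Lcal(i),\qquad\qquad F_u=h_u\log\sum_{v\in c(u)\cap V(i)}e^{F_v/h_u}\quad\text{otherwise},
\]
where $h_u=h_u(i)$. Then $F_u\ge0$. The minimizer $\bx$ in \eqref{eq:alg} is unique, is positive on $V(i)$, and satisfies
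\begin{equation}\label{eq:explicit}
F_{p(u)}-F_u=h_{p(u)}\log\frac{x_{p(u)}}{x_u}\qquad\text{for all }u\in V(i)\setminus\{r\}.
\end{equation}
\end{lemma}

\begin{lemma}[Movement cost]\label{lem:movement}
Let $\bx\in K(i)$ and $\by\in K(i+1)$ be positive on $V(i)$ and $V(i+1)$ respectively, and let $T=V(i+1)\setminus\Lcal(i+1)$, which is a subtree of $V(i)$. Then
\[
\OT(\bx,\by)\le1+2\sum_{u\in T\setminus\{r\}}y_u\,(a_u)_+,\qquad\text{where}\quad a_u=h_{p(u)}(i)\log\frac{y_u/y_{p(u)}}{x_u/x_{p(u)}}.
\]
\end{lemma}

\subsection{Cost of a single round}\label{sec:round}

This section proves \eqref{eq:round}. Fix $i$, put $\bx=\bx(i)$ and $\by=\bx(i+1)$, and let $T$ and $a_u$ be as in Lemma~\ref{lem:movement}. For $u\in T$, let $T_u$ be the subtree of $T$ rooted at $u$, let $c_T(u)=c(u)\cap T$, and let $w_u\in\{1,\dots,w\}$ be the number of descendants of $u$ in $\Lcal(i+1)$. The \emph{shortfall} of $u$ is
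\[
S_u=S_u(i)=F_u(i)+\log w_u-F_u(i+1).
\]
The leaves of $T$ lie in $\Lcal(i)$. There $F_u(i)=0$ and $F_u(i+1)=\log w_u$, so $S_u=0$. For $u\in c_T(p)$, we apply \eqref{eq:explicit} at rounds $i$ and $i+1$ to get
\begin{equation}\label{eq:key}
S_p-S_u=h_p(i)\log\frac{x_p}{x_u}+\log\frac{w_p}{w_u}-(h_p(i)+1)\log\frac{y_p}{y_u}
=a_u+\log\frac{y_u/y_p}{w_u/w_p}.
\end{equation}
For $p\in T$, define
\begin{equation}\label{eq:delta}
\delta_p=\delta_p(i)=S_p-\sum_{u\in c_T(p)}\frac{y_u}{y_p}S_u,
\end{equation}
and let $\delta_p(i)=0$ for $p\notin T$.

\begin{lemma}[Decomposition of the shortfall]\label{lem:doob}
We have $\delta_p\ge0$ for all $p$, and $\delta_p=0$ unless $p$ is a fork at round $i$. Moreover, for $u\in T$,
\begin{equation}\label{eq:doob}
y_uS_u=\sum_{q\in T_u}y_q\delta_q,\qquad\text{and hence}\qquad S_u\ge\delta_u\ge0.
\end{equation}
\end{lemma}

\begin{proof}
If $p$ is a leaf of $T$, then $\delta_p=S_p=0$. For any other $p\in T$, the ratios $y_u/y_p$ with $u\in c_T(p)$ sum to $1$, and averaging \eqref{eq:key} against them gives
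\[
\delta_p=h_p(i)\sum_{u\in c_T(p)}\frac{y_u}{y_p}\log\frac{y_u/y_p}{x_u/x_p}+\sum_{u\in c_T(p)}\frac{y_u}{y_p}\log\frac{y_u/y_p}{w_u/w_p}.
\]
The ratios $x_u/x_p$ sum to at most $1$ and the ratios $w_u/w_p$ sum to $1$, so both sums are nonnegative by Gibbs' inequality. If $p$ has only one child in $V(i)$, all of these ratios equal $1$, and $\delta_p=0$. Finally, multiplying \eqref{eq:delta} by $y_p$ and summing over $p\in T_u$ gives \eqref{eq:doob}.
\end{proof}

We now bound the sum in Lemma~\ref{lem:movement}. Let $p$ be a non-leaf node of $T$ and let $u\in c_T(p)$. Since $w_u\le w_p$, identity \eqref{eq:key} gives $a_u\le\log(y_p/y_u)+S_p-S_u$. Expand $S_p$ by \eqref{eq:delta}, and discard the term $(y_u/y_p-1)S_u\le0$. All remaining terms are nonnegative, so
\[
(a_u)_+\le\log\frac{y_p}{y_u}+\delta_p+\sum_{v\in c_T(p)\setminus\{u\}}\frac{y_v}{y_p}S_v.
\]
Multiply by $y_u$ and sum over $u\in c_T(p)$. The coefficient of $y_vS_v$ becomes $1-y_v/y_p\le\log(y_p/y_v)$. Summing also over $p$, we obtain
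\begin{equation}\label{eq:edges}
\sum_{u\in T\setminus\{r\}}y_u(a_u)_+\le\sum_{p\in T}y_p\delta_p+\sum_{u\in T\setminus\{r\}}(y_u+y_uS_u)\log\frac{y_{p(u)}}{y_u}.
\end{equation}
In the last sum, substitute $y_u=\sum_{\ell\in T_u\cap\Lcal(i)}y_\ell$ and $y_uS_u=\sum_{q\in T_u}y_q\delta_q$, and exchange the order of summation. Because $\sum_{u\in q\to r}\log(y_{p(u)}/y_u)=\log(1/y_q)$ for every $q\in T$, the right-hand side of \eqref{eq:edges} equals
\[
\sum_{\ell\in T\cap\Lcal(i)}y_\ell\log\frac1{y_\ell}+\sum_{q\in T}y_q\delta_q\log\frac e{y_q}.
\]
The first sum is the entropy of a distribution on $\Lcal(i)$, so it is at most $\log w$. Together with Lemma~\ref{lem:movement}, this proves \eqref{eq:round}.

\subsection{Summing over rounds}\label{sec:sum}

It remains to prove \eqref{eq:weighted} and \eqref{eq:unweighted}. Let $m\ge i_p$ and suppose that $p$ is active at round $m+1$. Then $S_p(i)$ is defined for all $i_p\le i\le m$. Since $F_p(i_p)=0$ and $F_p(m+1)\ge0$, telescoping gives
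\begin{equation}\label{eq:budget}
\sum_{i=i_p}^mS_p(i)\le(m+1-i_p)\log w.
\end{equation}
By \eqref{eq:doob} at the root, $\sum_p\delta_p(i)\,x_p(i+1)=S_r(i)$. So \eqref{eq:weighted} is the case $p=r$, $m=n-1$ of \eqref{eq:budget}.

For \eqref{eq:unweighted}, consider a node $p$ with $\delta_p(i)>0$ for some $i<n$, and let $m$ be the largest such $i$. Then $p$ is active at round $m+1$, and by Lemma~\ref{lem:doob} it is a fork at round $m$. It is therefore a fork at each of the $m-i_p\ge1$ rounds $i_p+1,\dots,m$. By \eqref{eq:doob} and \eqref{eq:budget},
\[
\sum_{i<n}\delta_p(i)\le\sum_{i=i_p}^mS_p(i)\le2(m-i_p)\log w\le2\log w\cdot\bigl|\{i<n: p\text{ is a fork at round }i\}\bigr|.
\]
Each round has fewer than $w$ forks, so summing over $p$ gives \eqref{eq:unweighted}. This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{FFK+98}

\bibitem[BCC25]{BCC25}
X.~Bai, C.~Coester, and R.~Cosson.
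Unweighted layered graph traversal: Passing a crown via entropy maximization.
In \emph{SODA}, 2025. arXiv:2404.16176.

\bibitem[BCR22]{BCR22}
S.~Bubeck, C.~Coester, and Y.~Rabani.
Shortest paths without a map, but with an entropic regularizer.
In \emph{FOCS}, 2022.

\bibitem[BCR23]{BCR23}
S.~Bubeck, C.~Coester, and Y.~Rabani.
The randomized $k$-server conjecture is false!
In \emph{STOC}, 2023.

\bibitem[Bur96]{Bur96}
W.~R. Burley.
Traversing layered graphs using the work function algorithm.
\emph{Journal of Algorithms}, 20(3):479--511, 1996.

\bibitem[CL22]{CL22}
C.~Coester and J.~R. Lee.
Pure entropic regularization for metrical task systems.
\emph{Theory of Computing}, 18, 2022. arXiv:1906.04270.

\bibitem[CM24]{CM24}
R.~Cosson and L.~Massouli\'e.
Collective tree exploration via potential function method.
In \emph{ITCS}, 2024.

\bibitem[CM26]{CM26}
R.~Cosson and L.~Massouli\'e.
Polylogarithmic collective tree exploration.
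arXiv:2609.26789, 2026.

\bibitem[CT26]{CT26}
C.~Coester and A.~Tudose.
Chasing small sets optimally against adaptive adversaries.
arXiv:2605.10927, 2026.

\bibitem[FFK+98]{FFK98}
A.~Fiat, D.~P. Foster, H.~Karloff, Y.~Rabani, Y.~Ravid, and S.~Vishwanathan.
Competitive algorithms for layered graph traversal.
\emph{SIAM Journal on Computing}, 28(2):447--462, 1998.

\bibitem[PY91]{PY91}
C.~H. Papadimitriou and M.~Yannakakis.
Shortest paths without a map.
\emph{Theoretical Computer Science}, 84(1):127--150, 1991.

\bibitem[Ram95]{Ram95}
H.~Ramesh.
On traversing layered graphs on-line.
\emph{Journal of Algorithms}, 18(3):480--512, 1995.

\end{thebibliography}

\appendix
\section{Proofs of the basic lemmas}\label{ap:basic}

\begin{proof}[Proof of Lemma~\ref{lem:explicit}]
For $p\in V(i)\setminus\Lcal(i)$, the numbers $e^{(F_u-F_p)/h_p}$ with $u\in c(p)\cap V(i)$ are positive and sum to $1$. Hence $F_p\ge F_u$, and $F\ge0$ follows by induction from the leaves. Taking these numbers as the ratios $x_u/x_p$ defines a configuration $\bx\in K(i)$ that is positive on $V(i)$ and satisfies \eqref{eq:explicit}. We show that it is the unique minimizer.

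Along any path $r=u_0,u_1,\dots,u_i$ from the root to $\Lcal(i)$, we have $h_{u_{k-1}}=i-k+1$, so
\[
\sum_{j=1}^i\log\frac1{x_{u_j}}=\sum_{j=1}^i\sum_{k=1}^j\log\frac{x_{u_{k-1}}}{x_{u_k}}=\sum_{k=1}^ih_{u_{k-1}}\log\frac{x_{u_{k-1}}}{x_{u_k}}=F_r.
\]
Averaging over an endpoint $u_i$ drawn from any $\bz\in K(i)$ gives $\sum_{u\in V(i)}z_u\log(1/x_u)=F_r$. Therefore
\[
\Phi_i(\bz)+F_r=\sum_{u\in V(i)}z_u\log\frac{z_u}{x_u}.
\]
By Gibbs' inequality in each layer, the right-hand side is nonnegative and vanishes exactly when $\bz=\bx$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:movement}]
Layer $i+1$ contributes $1$ to $\OT(\bx,\by)$. On each earlier layer, $\bx$ and $\by$ both have total mass $1$, and $\by$ vanishes outside $T$. Thus $\OT(\bx,\by)=1+2\sum_{v\in T}(y_v-x_v)_+$. For $v\in T$,
\[
y_v-x_v\le y_v\log\frac{y_v}{x_v}=y_v\sum_{u\in v\to r}\frac{a_u}{h_{p(u)}(i)},
\qquad\text{so}\qquad
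(y_v-x_v)_+\le y_v\sum_{u\in v\to r}\frac{(a_u)_+}{h_{p(u)}(i)}.
\]
Sum over $v\in T$. The descendants of $u$ in $T$ occupy the $h_{p(u)}(i)$ layers $i_u,\dots,i$, and their $\by$-mass in each of these layers is $y_u$. Hence the total coefficient of $(a_u)_+$ is $y_u$.
\end{proof}

\end{document}
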